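\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Scrip Systems Without Crashes:\\ Communities, Attackers, and Exact Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the standard model of scrip systems, welfare peaks just below the money supply at which the system crashes. It has also been open what can be guaranteed when users form overlapping communities, or when some of them behave arbitrarily. A simple scrip system is given that deals with all three problems. It applies to any well-connected network in which users have bounded activity, no two of them meet too often, and each can sometimes find a willing provider. The designer needs only coarse bounds on the network and on preferences. For patient users, working whenever their balance is below a cap is shown to be an \emph{exact} best reply after every history, whatever a small group of attackers does. In dense networks this group can be a constant fraction of the population. The resulting rate of service is close to that of the best balanced exchange, which for overlapping communities means that almost every request is satisfied. With private balances, a small fraction of altruists, and enough partners per user, the same strategy is dominant, so \emph{every} Nash equilibrium is nearly optimal. The loss vanishes as the square root of the discount rate, which no mechanism can improve in general, up to logarithmic factors.
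\end{abstract}

\section{Introduction}\label{sec:intro}

A scrip system asks its users to pay for service in an artificial currency that they can earn only by serving others. Such systems have been used or proposed for file sharing, for the sharing of computation, and for exchanges between hospitals. Their best-known weakness was illustrated by a babysitting cooperative in Washington \cite{sweeney}. With too few coupons its members stayed home, and with too many they stopped offering to sit.

Kash, Friedman, and Halpern \cite{KFH12,KFH15} gave a game-theoretic account of this behavior. In their model, patient agents have an approximate equilibrium in which each works until he holds some threshold amount of money. Welfare rises with the money supply up to a critical point and then drops to zero. That point depends on the agents' preferences, and it moves when there are altruists, sybils, or colluders. A designer must therefore choose between efficiency and safety.

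Their paper ends with two theoretical questions. What happens when agents form overlapping communities, so that the ability to satisfy a request depends on who made it? And what can be proved about equilibria and utility when a small group follows an arbitrary strategy? It also suggests favoring poor volunteers, a change that its techniques cannot analyze. Later work has made progress on two separate fronts. There are exact equilibria for identical agents \cite{JSS,BDJ,XSZ}, and there are good control rules for general networks of agents who do as they are told \cite{KQ,SYY}. A designer needs both at once, and needs them to survive the users who fit no model.

In this paper we give a system with all of these properties. It has one currency, a fixed money supply, and a fixed price of one dollar. Balances are capped at $k$. Each request goes to the poorest volunteer, and it is normally approved unless the requester is out of money or much poorer than that volunteer. Occasionally the system holds a \emph{lottery} instead, and approves the request with probability proportional to the requester's balance. Agents are asked to follow the threshold strategy $s_k$, that is, to volunteer whenever they are below the cap. We prove three guarantees, under conditions stated precisely below.

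\begin{itemize}
\item \emph{Efficiency} (Theorem~\ref{thm:welfare}). The system comes within $\varepsilon$ per agent of the best exchange in which everyone works as often as he is served. Its parameters do not depend on the number of agents, and any money supply in a wide interval will do. Attackers reduce service only in proportion to their number, however long they persist.
\item \emph{Exact equilibrium} (Theorem~\ref{thm:attack}). For every sufficiently patient agent, $s_k$ is an exact best reply after every history, against every strategy of a small group of attackers.
\item \emph{No crash} (Theorem~\ref{thm:dominant}). Suppose that balances are private, that each agent has very many partners, and that a small fraction of them are altruists. Then $s_k$ is a best reply no matter what the other agents do, and every Nash equilibrium is nearly optimal.
\end{itemize}

The third guarantee reverses a conclusion of \cite{KFH12}, where enough altruists make it dominant \emph{never} to volunteer. Some altruists are necessary for it, since without them it is always an equilibrium for nobody to work.

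Applied to overlapping communities, these results give an exact equilibrium that satisfies a $1-\varepsilon$ fraction of all requests and tolerates a constant fraction of attackers (Theorem~\ref{thm:communities}). This answers both questions of \cite{KFH12}, for a system that differs from theirs in the ways just described. Some change is unavoidable: without a cap, one agent who always volunteers and never spends eventually holds all the money. We also show that other mechanisms cannot do much better. Balanced exchange is the right benchmark when costs may be close to benefits (Proposition~\ref{pro:benchmark}), and our dependence on patience is optimal up to a logarithmic factor (Proposition~\ref{pro:lower}).

The analysis in \cite{KFH12,KFH15} first finds the stationary distribution of money and then finds a best reply to it. On a general network there is no formula for this distribution, and with attackers it need not exist. Our proofs never use it. Compare an agent who takes a job with a copy of him who declines. The first is a dollar richer until one of two things happens. Either the copy takes a job that the first does not, in which case the copy has merely postponed the work, or the first is served and the copy is not. The lottery makes the second event occur at a guaranteed rate, at every balance and in every state of the economy. When this rate outweighs the gain from postponement, working is optimal. What remains is to bound the effect of one decision on the rest of the system.

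Section~\ref{sec:model} describes the model and Section~\ref{sec:previous} the closest earlier results. Section~\ref{sec:welfare} treats welfare, Section~\ref{sec:incentives} incentives, and Section~\ref{sec:communities} overlapping communities. Section~\ref{sec:discussion} discusses limitations and open questions.

\section{The Model}\label{sec:model}

As in \cite{KFH12}, one agent wants service in each round, and the agents who can provide it decide whether to volunteer. Requests are generated by nature, and a volunteer who is given a job carries it out. We drop the assumption that the agents able to help are independent of each other and of the requester.

Formally, there are $n\ge2$ agents and rounds $\tau=0,1,\ldots$. In each round nature draws a \emph{request} $e=(i,V)$ from a fixed distribution, independently of the past. Here $i$ is the \emph{requester}, and $V\not\ni i$ is the set of \emph{candidates}, the agents who hear of the request and are able to satisfy it. The requester and the candidates are the \emph{participants}. We take $n$ rounds to be one unit of time, so the \emph{rate} of an event is $n$ times its probability in one round. Write $p_e$ for the rate of $e$.

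We call this distribution the \emph{network}. It is arbitrary apart from three bounds.
\begin{itemize}
\item \emph{Activity} $\Lambda$: each agent participates at rate at most $\Lambda$.
\item \emph{Overlap} $\omega$: any two agents participate together at rate at most $\omega$.
\item \emph{Expansion} $\varphi>0$: for every set $S$ of agents, requests with $i\in S$ and $V\not\subseteq S$ have total rate at least $\varphi\min(|S|,n-|S|)$.
\end{itemize}
Necessarily $\Lambda\ge1$ and $\varphi\le\Lambda$. One should think of $\Lambda$ and $\varphi$ as constants. The overlap is of order $1/d$ if each agent's dealings are spread evenly over $d$ partners. When a constant fraction of all agents can satisfy each request, as in \cite{KFH12}, the system keeps $\Lambda$ bounded by announcing each request to only a small random sample (see Section~\ref{sec:communities}).

The system has an integer \emph{cap} $k\ge1$, an \emph{allowance} $L>0$, and a \emph{lottery probability} $\eta\in(0,1)$. Agent $i$ has a balance $x_i\in\{0,\ldots,k\}$, and he is \emph{full} if $x_i=k$. The average balance is $m$. The designer may also choose a weight $w_i\in[0,1]$ for the value of serving agent $i$; the default is $w_i=1$. After $(i,V)$ is drawn, the round proceeds as follows.
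\begin{itemize}
\item Each candidate tells the system whether he volunteers. If nobody does, the round ends. Otherwise let $j$ be the \emph{first} volunteer, where agents are ordered by increasing balance and ties are broken by index.
\item The system draws a test. With probability $1-\eta$ the round is \emph{ordinary}, and the test is
\[
x_i\ge1\quad\text{and}\quad x_j<x_i+Lw_i .
\]
With probability $\eta$ the round is a \emph{lottery}. The system then draws $z$ uniformly from $\{1,\ldots,k\}$, and the test is $x_i\ge z$.
\item If the test is passed, $j$ does the job. He receives one dollar from $i$, unless he is full, in which case the job is unpaid.
\end{itemize}
We will often use the fact that a test that is passed remains passed when $x_i$ is raised or $x_j$ is lowered. The \emph{outcome} of a round says whether the job was done, by whom, and whether it was paid.

There are three kinds of agents.
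\begin{itemize}
\item A \emph{standard} agent $i$ loses $\alpha_i>0$ by doing a job, gains $\gamma_i>\alpha_i$ when served, and has discount factor $\delta_i\in(0,1)$. Put $r_i=1-\delta_i$ and $q_i=1-r_i/n$. With the normalization of \cite{KFH12}, his utility is $U_i=r_i\sum_\tau q_i^\tau\,\E[u_i^\tau]$, where $u_i^\tau$ is his payoff in round $\tau$. The strategy $s_k$ is to volunteer exactly when not full.
\item An \emph{altruist} always volunteers, even when full. In every other respect he is treated like anyone else.
\item There are $t$ \emph{attackers}, controlled by a single adversary. They volunteer as they please, may withdraw their own requests, and may move money among their accounts between rounds, within the cap. Hoarders, colluders, and sybil accounts are special cases.
\end{itemize}
The system does not know which agents are of which kind.

Decisions are sealed: nobody sees whether another agent volunteered, except through the outcome. Otherwise a strategy may depend on all of nature's draws so far, all past outcomes, all balances, and private randomization. Theorem~\ref{thm:dominant} assumes less information. An agent's \emph{record} is the list of jobs done by him or for him, each with its round, the other party, and whether it was paid. We say that \emph{records are private} if a standard agent's strategy may depend only on the initial balances, nature's draws so far, his own randomization, and his own record. Attackers keep their full information in either case. Since $s_k$ uses only the agent's own balance, our positive results also hold if agents observe less than this.

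Given a strategy for the attackers, a \emph{Nash equilibrium} is a profile in which each standard agent's strategy maximizes his utility exactly.

\section{Summary of Previous Results}\label{sec:previous}

Our proofs are self-contained, but it is useful to recall what is known.

Kash, Friedman, and Halpern \cite{KFH12,KFH15} allow finitely many types, choose a volunteer at random, and prove that threshold $\varepsilon$-Nash equilibria exist for large, patient populations. Utilities are multiplied by $1-\delta$, so for $\delta$ near $1$ the cost of any one job is below the tolerance $\varepsilon$. Such an equilibrium does not by itself say that a particular job is worth taking. Xu, van der Schaar, and Zame \cite{XSZ} obtain exact, asymptotically efficient equilibria for a continuum of identical agents, with the token supply and threshold matched to their preferences. Johnson, Simchi-Levi, and Sun \cite{JSS} study the rule that selects the poorest volunteer. They and Bo, Dawande, and Janakiraman \cite{BDJ} show that it supports an always-trade equilibrium among identical agents.

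A second line of work sets incentives aside. Ashlagi, Kerimov, Tamuz, and Zhao \cite{AKTZ} show that choosing the poorer of two random candidates keeps balances stable. Sentenac, Yang, and Yu \cite{SYY} characterize stability under compatibility constraints and community structure. Closest to Section~\ref{sec:welfare}, Kanoria and Qian \cite{KQ} show that a variant of the backpressure policy of Tassiulas and Ephremides \cite{TE} is nearly optimal in closed networks, including scrip systems with obedient agents, without knowledge of the request rates.

Our ordinary rounds are plain backpressure, and the drift method that we use to analyze them comes from this literature. The use of connectivity to pay for empty accounts appears in \cite{KQ}. Section~\ref{sec:welfare} adds a bound that allows for lotteries and attackers, with a cap independent of $n$. The main new results are those on incentives in Section~\ref{sec:incentives}.

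\section{Social Welfare and Scalability}\label{sec:welfare}

With a fixed price, an agent can buy service in the long run only as often as he sells it. This suggests the following benchmark.

\begin{definition}
A \emph{plan} assigns a rate $y_{ej}\ge0$ to each request $e=(i,V)$ and each $j\in V$, with $\sum_jy_{ej}\le p_e$. Its \emph{value} is $\sum_{e,j}w_iy_{ej}$. It is \emph{balanced} if each agent works at the same total rate at which he is served. The largest value of a balanced plan is denoted $\OPT$.
\end{definition}

Clearly $\OPT\le n$. With the default weights, $\OPT$ counts satisfied requests. With $w_i$ proportional to $\gamma_i-\alpha_i$, it measures social welfare.

The designer chooses $L\ge3$ according to the accuracy she wants. Let
\[
W=\Big\lceil \frac{L\Lambda}{\varphi}\ln(L\Lambda)\Big\rceil .
\]
We call the system \emph{well configured} if
\[
\eta=\frac{\varphi}{2L\Lambda}\qquad\text{and}\qquad 2W\le m\le k-2W .
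\]
For example, with $k=8W$ any average balance between $k/4$ and $3k/4$ is allowed.

Let $J_\tau=w_i$ if a paid job is done for agent $i$ in round $\tau$ and no attacker participates in that round. Otherwise let $J_\tau=0$. Thus the next theorem takes no credit for gifts from altruists or for work by attackers.

\begin{theorem}\label{thm:welfare}
Suppose that the system is well configured and that the standard agents follow $s_k$. Whatever the attackers do, over any $nT$ consecutive rounds,
\[
\frac1T\sum_\tau\E[J_\tau]\ \ge\ \OPT-\frac{3n}{L}-\frac{3\Lambda k}{L}\,t-\frac{nk^2}{8LT}.
\]
The last term can be omitted if all agents hold $m$ dollars at the start of these rounds.
\end{theorem}

The proof treats balances as shadow prices. Given $x$ and a request $e=(i,V)$ with $V\ne\emptyset$, write $u=x_i$ and $v=\min_{j\in V}x_j$. Define
\[
g_e(x)=\begin{cases}(Lw_i+u-v)^+&\text{if }u\ge1\text{ and }v<k,\\ 0&\text{otherwise,}\end{cases}
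\qquad G(x)=\sum_ep_e\,g_e(x),
\]
where requests without candidates contribute $0$. If there were no empty or full accounts, weak duality would give $G\ge L\cdot\OPT$. The following lemma shows that such accounts cost very little. If many agents are near zero, then by expansion many requests can move money to them from much richer agents, and these requests make up the difference.

\begin{lemma}\label{lem:dual}
Suppose that the system is well configured. Let $x$ be a vector of balances with mean $m$, let $\mu$ be an integer median of $x$, and let $D(x)=\sum_i|x_i-\mu|$. Then
\[
G(x)\ge\varphi D(x)\qquad\text{and}\qquad G(x)\ge L\cdot\OPT-n .
\]
\end{lemma}

\begin{proof}
For $1\le l\le k$, let $N_l$ be the number of agents with $x_i<l$ if $l\le\mu$, and the number with $x_i\ge l$ if $l>\mu$. Then $N_l\le n/2$ and $\sum_lN_l=D(x)$. By expansion, requests with $v<l\le u$ have rate at least $\varphi N_l$. A request with $u>v$ has $u\ge1$ and $v<k$, so $g_e\ge u-v$. Summing over $l$ proves the first inequality.

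If $\mu<W$ or $\mu>k-W$, then $D(x)\ge n|m-\mu|\ge nW$. Hence $G(x)\ge\varphi nW\ge Ln\ge L\cdot\OPT$, and we are done.

Now suppose that $W\le\mu\le k-W$. Choose integers $A,B$ with $1\le A\le W$ and $k-W\le B\le k-1$. Let a tilde denote truncation to the interval $[A,B]$, and put $\tilde g_e=(Lw_i+\tilde u-\tilde v)^+$. For an optimal balanced plan $y$, balance gives
\[
L\cdot\OPT=\sum_{e,j}y_{ej}\,(Lw_i+\tilde x_i-\tilde x_j)\le\sum_ep_e\,\tilde g_e .
\]
We compare $g_e$ with $\tilde g_e$ in three cases.
\begin{itemize}
\item If $u>v$, then $g_e-\tilde g_e$ is the number of integers $l\in(v,u]$ with $l\le A$ or $l>B$.
\item If $A\le u\le v\le B$, then $g_e=\tilde g_e$.
\item Otherwise $u\le v$, so $g_e-\tilde g_e\ge-L$. In this case some participant has a balance below $A$ or above $B$, which happens at rate at most $\Lambda(N_A+N_{B+1})$.
\end{itemize}
With $b=\varphi/(L\Lambda)<1$, it follows that
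\[
G(x)\ge L\cdot\OPT-L\Lambda\Big[N_A-b\sum_{l\le A}N_l\Big]-L\Lambda\Big[N_{B+1}-b\sum_{l\ge B+1}N_l\Big].
\]
Let $\nu$ be the minimum of the first bracket over $1\le A\le W$. If $\nu>0$, then $(1-b)N_A\ge\nu+b\sum_{l<A}N_l$ for each such $A$, and induction gives $N_A\ge\nu(1-b)^{-A}$. Since $N_W\le n/2$, in all cases
\[
\nu\le\frac n2\,e^{-bW}\le\frac{n}{2L\Lambda}.
\]
The same argument, applied to $N_k,N_{k-1},\ldots,N_{k-W+1}$, bounds the second bracket for some $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:welfare}]
Let $\Phi_\tau$ be the value of $\frac12\sum_i(x_i-m)^2$ at the start of round $\tau$, with the sum taken over the agents who are not attackers. Then $0\le\Phi_\tau\le nk^2/8$, and $\Phi$ rises by at most $k$ in a round. Consider the score $LJ_\tau-(\Phi_{\tau+1}-\Phi_\tau)$.

Suppose that no attacker participates. A paid job is done exactly when the first candidate is not full and passes the test. The score is then $Lw_i+u-v-1$, and otherwise it is $0$. So the score is at least $g_e(x)-1$ in an ordinary round. In a lottery it is at least $-1-\sum_a|x_a-\mu|$, where $a$ ranges over the participants.

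If an attacker participates, the score is at least $-k$. Since $g_e\le L+k\le2k$, the same two bounds hold after subtracting $3k$. Attackers participate at rate at most $\Lambda t$. Therefore $n$ times the conditional expectation of the score, given the past, is at least
\begin{align*}
(1-\eta)G(x)-\eta\Lambda D(x)-n-3k\Lambda t
&\ge(1-1/L)\,G(x)-n-3k\Lambda t\\
&\ge L\cdot\OPT-3n-3k\Lambda t .
\end{align*}
Here we used Lemma~\ref{lem:dual}, $\eta+\eta\Lambda/\varphi\le1/L$, and $\OPT\le n$. Thus
\begin{equation}\label{eq:drift}
n\,\E[J_\tau]\ge\OPT-\frac{3n}L-\frac{3\Lambda k}{L}\,t+\frac nL\,\E[\Phi_{\tau+1}-\Phi_\tau].
\end{equation}
Summing over the rounds completes the proof.
\end{proof}

The same bound holds with discounting. If everyone starts with $m$ dollars, then $\Phi_0=0$, so $\sum_\tau q^\tau(\Phi_{\tau+1}-\Phi_\tau)\ge0$. For instance, if all agents are standard with the same $(\alpha,\gamma,\delta)$ and the weights are $1$, then (\ref{eq:drift}) gives
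\begin{equation}\label{eq:discounted}
\sum_iU_i\ge(\gamma-\alpha)\,(\OPT-3n/L).
\end{equation}

One might hope to beat $\OPT$ by making some agents work more often than they are served, perhaps with a reputation system in place of scrip. A designer who cannot rule out costs close to benefits has no room to do so.

\begin{proposition}\label{pro:benchmark}
Suppose that all agents are standard, have the same discount factor, and satisfy $\alpha_i\ge(1-\xi)\gamma_i$. Consider any way of assigning jobs to candidates under which every $U_i$ is nonnegative. Let $J'_\tau$ be the weight of the agent served in round $\tau$, or $0$ if there is none. Then
\[
r\sum_\tau q^\tau\,\E[J'_\tau]\le\OPT+\Lambda n\big(2\sqrt{\xi/\varphi}+\xi/\varphi\big).
\]
\end{proposition}

The proof is in Appendix~\ref{app:benchmark}.

\section{Dealing with Strategic and Nonstandard Agents}\label{sec:incentives}

We now show that agents want to follow $s_k$. Theorems~\ref{thm:attack} and~\ref{thm:dominant} do not use expansion, and they do not require the system to be well configured.

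A dollar is useless to an agent whom nobody will serve. We therefore need a lower bound $\sigma>0$ on the rate at which his requests find a volunteer. Call a standard agent $g$ \emph{$\sigma$-patient} if
\begin{equation}\label{eq:patient}
r_g\le\frac{\gamma_g-\alpha_g}{4\alpha_g}\cdot\frac{\eta\sigma}{k}.
\end{equation}
This condition does not involve $n$, the preferences of the others, or how often $g$ gets the chance to work. We also put
\[
\zeta_g=\frac{\alpha_g\,r_g^2}{8\gamma_g\Lambda^2}.
\]
We drop the subscript $g$ when the agent is fixed.

\subsection{The value of a dollar}

Fix a standard agent $g$ and strategies for everyone else. A \emph{decision point} consists of a complete history up to some round, the draws of nature and of the system in that round, and all private randomization, such that the outcome of the round depends on whether $g$ volunteers. Renumber this round $0$.

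From a decision point we run two copies of the game with the same future draws. In copy $X$, agent $g$ follows $s_k$. In copy $Y$, he does the opposite in round $0$ and follows $s_k$ afterwards. Let $d_\tau$ be his payoff in round $\tau$ of $X$ minus his payoff in round $\tau$ of $Y$, and let
\[
Z=\E\sum_{\tau\ge0}q^\tau d_\tau .
\]

\begin{lemma}\label{lem:oneshot}
If $Z>0$ at every decision point, then $s_k$ is a best reply for $g$ after every history. It is strictly better than any strategy that with positive probability departs from $s_k$ at a decision point.
\end{lemma}

\begin{proof}
Given a strategy $S$, let $S^\tau$ follow $S$ before round $\tau$ and $s_k$ from then on. The plays of $S^\tau$ and $S^{\tau+1}$ agree until round $\tau$. If that round has the same outcome in both, they agree forever, because decisions are sealed. Otherwise $S$ departs from $s_k$ at a decision point, and the conditional difference in utility is $rq^\tau Z>0$. So $U_g(S^\tau)$ is nonincreasing in $\tau$, and it drops whenever such a departure has positive probability. It tends to $U_g(S)$ by discounting. The argument can be started after any history.
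\end{proof}

To bound $Z$ we must keep track of the agents whom the decision may have affected. Let $D_1,D_2,\ldots$ be random sets of agents, with $D_\tau$ determined by what happens in the two copies before the draws of round $\tau$. We call them \emph{affected sets} if every agent outside $D_\tau\cup\{g\}$ starts round $\tau$ with the same balance in both copies and makes the same decision in both. Round $\tau\ge1$ is \emph{disturbed} if $g$ participates together with another agent who belongs to $D_\tau$. Let $\theta\le\infty$ be the first disturbed round.

\begin{lemma}\label{lem:dollar}
Let $g$ be $\sigma$-patient. Suppose that in each round $\tau\ge1$ of $X$, given the past, the probability that $g$ is the requester and someone volunteers is at least $\sigma/n$. If $\E[q^\theta]<\zeta$ for some affected sets, then $Z>0$.
\end{lemma}

\begin{proof}
We have $|d_\tau|\le\gamma$, and $d_\tau=0$ unless $g$ participates. The draws after round $\theta$ are independent of the past, so
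\begin{equation}\label{eq:tail}
\E\sum_{\tau\ge\theta}q^\tau|d_\tau|\le\gamma\,(1+\Lambda/r)\,\E[q^\theta].
\end{equation}
Let $\Delta_\tau$ be $g$'s balance in $X$ minus his balance in $Y$ at the start of round $\tau$. If $1\le\tau<\theta$ and $\Delta_\tau=0$, then $d_\tau=0$ and $\Delta_{\tau+1}=0$.

Suppose first that $g$ is full in round $0$. He then does an unpaid job in $Y$, so $d_0=\alpha$ and $\Delta_1=0$. By (\ref{eq:tail}), $Z\ge\alpha-2\gamma\Lambda\zeta/r>0$.

Now suppose that $g$ is not full. He must be the first volunteer in $X$, since otherwise his decision would not matter. He must also pass the test, since otherwise every later volunteer would fail it too. So $d_0=-\alpha$ and $\Delta_1=1$. We value each dollar at $\alpha$ and define
\[
M_\tau=d_\tau+\alpha(\Delta_{\tau+1}-\Delta_\tau),
\]
so that $M_0=0$. Consider a round $1\le\tau<\theta$ with $\Delta_\tau=1$ in which $g$ participates. The other participants have the same balances and make the same decisions in both copies. There are two cases.
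\begin{itemize}
\item Agent $g$ is a candidate. If he does the job in $X$, he also does it in $Y$, where he is poorer. If he does it only in $Y$, then $d_\tau=\alpha$ and $\Delta_{\tau+1}=0$. In every event $M_\tau=0$.
\item Agent $g$ is the requester. If he is served in $Y$, he is served on the same terms in $X$, where he is richer. If he is served in both copies or in neither, $M_\tau=0$. If he is served only in $X$, then $M_\tau$ is $\gamma-\alpha$ for a paid job and $\gamma$ for an unpaid one.
\end{itemize}
Thus $\Delta_\tau\in\{0,1\}$ for $\tau\le\theta$, and $M_\tau\ge0$ for $\tau<\theta$.

Let $H_\tau$ be the event that $g$ is the requester, someone volunteers in $X$, and the round is a lottery with $z$ equal to $g$'s balance in $X$. If $\Delta_\tau=1$, this balance lies in $\{1,\ldots,k\}$, so $H_\tau$ has conditional probability at least $\eta\sigma/(kn)$. If $H_\tau$ occurs with $\Delta_\tau=1$ and $\tau<\theta$, then $g$ is served only in $X$, and $M_\tau\ge\gamma-\alpha$.

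Let $c=\alpha(1-q)/q$. Since $q\ge1/2$, we have $c\le2\alpha r/n$. Let $I_\tau$ indicate that $\theta\ge\tau$ and $\Delta_\tau=1$; this is determined before round $\tau$. Summation by parts gives
\begin{align*}
\sum_{\tau<\theta}q^\tau d_\tau
&=\sum_{1\le\tau<\theta}q^\tau(M_\tau-c\Delta_\tau)-\alpha q^{\theta-1}\Delta_\theta\\
&\ge\sum_{\tau\ge1}q^\tau I_\tau\big((\gamma-\alpha)\one_{H_\tau}-c\big)-(\gamma-\alpha)q^\theta-2\alpha q^\theta,
\end{align*}
where the boundary terms vanish if $\theta=\infty$. By (\ref{eq:patient}), when $I_\tau=1$ the expression in large parentheses has conditional expectation at least $4\alpha r/n-c\ge2\alpha r/n$.

Finally, $I_\tau=1$ if $g$ participates in none of the rounds $1,\ldots,\tau-1$. With $\lambda=\min(1,\Lambda/n)$, this yields
\begin{equation}\label{eq:duration}
\sum_{\tau\ge1}q^\tau\,\E[I_\tau]\ge\frac{q}{1-q(1-\lambda)}\ge\frac{n}{2(r+\Lambda)}\ge\frac n{4\Lambda}.
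\end{equation}
Combining these bounds with (\ref{eq:tail}),
\[
Z\ge\frac{\alpha r}{2\Lambda}-\Big(2\gamma+\alpha+\frac{\gamma\Lambda}r\Big)\E[q^\theta]
\ge\frac{\alpha r}{2\Lambda}-\frac{4\gamma\Lambda}{r}\,\E[q^\theta]>0.\qedhere
\]
\end{proof}

\subsection{Attackers}

When the others follow $s_k$, one misplaced dollar can change who does many later jobs. The next lemma shows that the discrepancy moves around but does not grow.

\begin{lemma}\label{lem:contract}
Fix the request and the test in a round whose participants are altruists or follow $s_k$. Let $\Gamma(x)$ be the balances after the round when the balances before it are $x$. Then $\|\Gamma(x)-\Gamma(y)\|_1\le\|x-y\|_1$ for all $x,y\in\{0,\ldots,k\}^n$.
\end{lemma}

\begin{proof}
By the triangle inequality it suffices to treat $y=x+\mathbf e_a$, where $\mathbf e_a$ is a unit vector, and to show that $\Gamma(y)-\Gamma(x)$ is again a unit vector. A dollar moves from the requester $i$ to the first candidate exactly when that candidate is not full and passes the test. We may assume that there is a candidate. Let $j$ be the first one under $x$.

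If $a\notin\{i,j\}$, the same transfer, or none, occurs under $x$ and $y$. If $a=i$, a transfer under $x$ implies one under $y$, so the difference is $\mathbf e_i$ or $\mathbf e_j$. If $a=j$, the first candidate $j'$ under $y$ has $y_{j'}\ge x_j$, so a transfer under $y$ implies one under $x$. The difference is then $\mathbf e_{j'}$ if both transfers occur, $\mathbf e_i$ if only one does, and $\mathbf e_j$ if neither does.
\end{proof}

At most $mn/k$ agents can be full at once. Say that agent $g$ has \emph{liquidity} $\sigma$ if, for every set $F$ of at most $mn/k+t$ agents, the following event has rate at least $\sigma$: agent $g$ is the requester, and some candidate is an altruist or lies outside $F$. In a dense network the designer can arrange this by keeping $m/k$ small. In a sparse network it calls for altruists.

\begin{theorem}\label{thm:attack}
Let $g$ be a $\sigma$-patient standard agent with liquidity $\sigma$, and suppose that
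\[
(t+1)\,\omega<\frac{\alpha_g\,r_g^4}{40\,\gamma_g\Lambda^3}.
\]
If the other standard agents follow $s_k$, then $s_k$ is a best reply for $g$ after every history and for every strategy of the attackers.
\end{theorem}

\begin{proof}
Consider a decision point. Taking $F$ to consist of the attackers and the agents who are full in $X$ shows that the hypothesis on volunteers in Lemma~\ref{lem:dollar} holds.

Let $D_\tau$ consist of the attackers and the agents whose balances differ between the copies. These are affected sets. Consider the $\ell_1$ distance between the balances of the non-attackers in the two copies. It is at most $2$ after round $0$. By Lemma~\ref{lem:contract}, it can grow only when an attacker participates, and then by at most $4$. Hence
\[
\E|D_\tau|\le t+2+4\Lambda t\tau/n .
\]
Round $\tau$ is disturbed with probability at most $(\omega/n)\,\E|D_\tau|$. Since $\sum_\tau q^\tau=n/r$ and $\sum_\tau\tau q^\tau\le n^2/r^2$,
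\[
\E[q^\theta]\le\omega\Big(\frac{t+2}r+\frac{4\Lambda t}{r^2}\Big)\le\frac{5(t+1)\Lambda\omega}{r^2}<\zeta .
\]
Now apply Lemmas~\ref{lem:dollar} and~\ref{lem:oneshot}.
\end{proof}

If every standard agent meets these conditions, the profile $s_k$ is an exact equilibrium and is sequentially rational under any beliefs. Nobody needs to know who the attackers are or what they want. The attackers may even promise rewards or threaten punishments within the system. By the same token, an agreement among at most $t+1$ agents to change who works cannot enforce itself, since each member can regard the others as attackers.

\begin{remark}
Each agent's utility is protected as well. Compare, from the start of the game, a copy in which the attackers follow $s_k$ with one in which they do not. The same affected sets satisfy $\E|D_\tau|\le t+4\Lambda t\tau/n$ for $\tau\ge0$, and $g$'s payoffs agree until the first disturbed round. By (\ref{eq:tail}), the attackers change $U_g$ by at most $10\gamma\Lambda^2t\omega/r^2$.
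\end{remark}

\begin{remark}
If there are no altruists, Theorem~\ref{thm:attack} remains true when $g$ may also withdraw his requests in order to save money. Withdrawing a request that would be served unpaid is handled like the case of a full agent in Lemma~\ref{lem:dollar}. For a paid request, let $X$ be the copy in which he withdraws and $Y$ the copy in which he does not. The same case analysis gives $d_\tau+\gamma(\Delta_{\tau+1}-\Delta_\tau)\le0$ for $\tau<\theta$. Summation by parts, (\ref{eq:tail}), and (\ref{eq:duration}) bound his gain by $-\gamma r/(4\Lambda)+2\gamma\Lambda\zeta/r$, which is negative.
\end{remark}

\subsection{Altruists}

Theorem~\ref{thm:attack} provides a good equilibrium, but agents might still stop working because they expect others to stop. Altruists remove this possibility. In \cite{KFH12} they serve rich and poor alike, and so reduce the value of money. Here their work is subject to the same tests as everyone else's, so they give money a value that does not depend on what standard agents do.

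\begin{theorem}\label{thm:dominant}
Suppose that records are private. Let $g$ be a $\sigma$-patient standard agent whose requests have an altruist among the candidates at rate at least $\sigma$, and suppose that
\[
(t+1)\,\omega\le(\zeta_g/2)^{4\Lambda/r_g}.
\]
Then $s_k$ is a best reply for $g$ to every strategy profile of the other standard agents and the attackers. With probability $1$, any best reply agrees with $s_k$ at every decision point reached.
\end{theorem}

\begin{proof}
Consider a decision point. The altruists guarantee the hypothesis on volunteers in Lemma~\ref{lem:dollar}. Let $D_\tau$ consist of the attackers and the agents whose records differ between the copies. These are affected sets, and they contain $g$.

One round can add at most three agents, namely the requester and the workers in the two copies. So $|D_1|\le t+3$. A later round adds nobody unless a member of $D_\tau$ participates, which has conditional probability at most $\Lambda|D_\tau|/n$. Hence
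\[
\E|D_\tau|\le(t+3)(1+3\Lambda/n)^{\tau-1}.
\]
Let $T=r^{-1}\ln(2/\zeta)$. Summing the geometric series,
\[
\Pr(\theta\le nT)\le\frac\omega n\sum_{1\le\tau\le nT}\E|D_\tau|
<\frac{(t+3)\,\omega}{3\Lambda}\,e^{3\Lambda T}
\le(t+1)\,\omega\,(2/\zeta)^{3\Lambda/r}\le\frac\zeta2 .
\]
If $\theta>nT$, then $q^\theta\le e^{-rT}=\zeta/2$. So $\E[q^\theta]<\zeta$, and Lemmas~\ref{lem:dollar} and~\ref{lem:oneshot} apply.
\end{proof}

\begin{corollary}\label{cor:nocrash}
Suppose that the system is well configured, records are private, and all but $t'$ of the standard agents satisfy the hypotheses of Theorem~\ref{thm:dominant}. Then the bound of Theorem~\ref{thm:welfare}, with $t+t'$ in place of $t$, holds in every Nash equilibrium. If $t'=0$, the profile $s_k$ is such an equilibrium.
\end{corollary}

\begin{proof}
Call the agents who satisfy the hypotheses \emph{good}. In an equilibrium, almost surely, no round's outcome would change if any one good agent switched his decision to that of $s_k$. We claim that it would not change if all of them switched.

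First, the actual worker, if there is one, is not a full good agent. So he still volunteers after the switch, and a job is still done. Conversely, suppose that $j$ does the job after the switch. If $j$ had not actually volunteered, he would be a good agent who is not full and who precedes all actual volunteers. His switch alone would then change the outcome. So $j$ did volunteer, and a job was actually done by $j$ or by someone preceding him. That worker still volunteers after the switch, so he is $j$.

The outcomes are therefore those produced when the good agents follow $s_k$. The proof of Theorem~\ref{thm:welfare} applies, with the other standard agents counted as attackers.
\end{proof}

Thus a designer who overestimates the patience of some agents loses welfare only in proportion to their number. Their behavior cannot cause the others to stop working.

\subsection{How much patience is needed}

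Hold $\alpha,\gamma,\Lambda,\varphi,\sigma$ fixed, and take $k$ to be a constant multiple of $W$. Then $\eta/k$ is of order $1/(L^2\log L)$, so (\ref{eq:patient}) allows $L$ to be of order $(r\log(1/r))^{-1/2}$. By Theorem~\ref{thm:attack} and (\ref{eq:discounted}), if $\omega$ is at most a small constant times $r^4$, agents with common preferences have an exact equilibrium whose loss per agent is
\[
O\Big(\sqrt{r\log(1/r)}\Big),\qquad r=1-\delta .
\]

This is nearly the best possible. Consider the \emph{matching network} on $n\ge3$ agents. A uniformly random agent makes a request to a uniformly random other agent, who is able to satisfy it with probability $1/2$. Here $\OPT=n/2$, and we can take $\Lambda=3/2$, $\varphi=1/4$, and $\omega=1/(n-1)$. With $m=k/2$ and no attackers, every agent has liquidity $1/8$. So the upper bound applies.

By a \emph{mechanism} we mean any game, possibly with messages and a mediator, that decides which of the feasible jobs are done and provides no other payoffs. We assume that only the agent who is asked sees whether he is able, and that an able agent can imitate an unable one.

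\begin{proposition}\label{pro:lower}
For all $\gamma>\alpha>0$ there are $c,r_0>0$ with the following property. Suppose that all agents in the matching network are standard, with parameters $(\alpha,\gamma,1-r)$ for some $r<r_0$. Then for every $n\ge3$, in every Nash equilibrium of every mechanism,
\[
\frac1n\sum_iU_i\le\frac{\gamma-\alpha}2-c\sqrt{\frac r{\ln(1/r)}} .
\]
\end{proposition}

This is a version of the limit found by Sugaya and Wolitzky \cite{SW} for repeated games with imperfect monitoring; see also \cite{HT}. We need it uniformly in $n$, and give a direct proof in Appendix~\ref{app:lower}.

\section{Overlapping Communities}\label{sec:communities}

We now return to the setting of \cite{KFH12}, with communities added. Fix constants $\beta,\kappa\in(0,1]$, $0<\rho_-\le\rho_+$, and an integer $h$. In a \emph{community economy}, agent $i$ makes requests at rate $\rho_i\in[\rho_-,\rho_+]$, where $\sum_i\rho_i=n$. Each other agent $j$ is independently able to satisfy such a request with probability $\beta_{ij}$. There are at most $h$ sets of agents, called communities, with the following properties.
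\begin{itemize}
\item Every agent is in a community, and every community has at least $\kappa n$ members.
\item If $i$ and $j$ share a community, then $\beta_{ij}\ge\beta$.
\item Joining two communities when they share at least $\kappa n$ members gives a connected graph.
\end{itemize}
Otherwise the $\beta_{ij}$ are arbitrary. They may be asymmetric, may differ for every pair, and may be zero across communities. The populations of \cite{KFH12} are the case of one community, with $\beta_{ij}$ depending only on $j$.

The system knows the constants but not the communities. It announces each request to each other agent independently with probability $s/n$, uses the default weights, and starts everyone with $m$ dollars.

\begin{theorem}\label{thm:communities}
For all $\varepsilon>0$ and $\lambda<1$ there are $s,k,L,\eta,m$ and $\delta^*<1$, depending only on $\varepsilon$, $\lambda$, and the constants above, with the following property. Take any finite set of types $(\alpha,\gamma,\delta)$ with $\alpha\le\lambda\gamma$ and $\delta\ge\delta^*$. There are $c>0$ and $n_0$ such that, in every community economy with $n\ge n_0$ agents, standard agents of these types, and at most $cn$ attackers using any strategy,
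\begin{itemize}
\item[(a)] the profile $s_k$ is an exact equilibrium after every history;
\item[(b)] under this profile, for every $N\ge1$, the expected fraction of the first $N$ requests that are satisfied is at least $1-\varepsilon$.
\end{itemize}
Moreover, given $\kappa'>0$, the constants $\delta^*,c,n_0$ can be chosen so that
\begin{itemize}
\item[(c)] if records are private and each community contains at least $\kappa'n$ altruists, the bound in (b) holds in every Nash equilibrium.
\end{itemize}
\end{theorem}

\begin{proof}
Take $s\ge1/\beta$ and $n\ge s$. We can use $\Lambda=\rho_++s$ and $\omega=(2\rho_+s+s^2)/n$. If $B$ is a set of other members of one of $i$'s communities, then a request of $i$ has a candidate in $B$ with probability at least
\begin{equation}\label{eq:hit}
1-e^{-s\beta|B|/n}\ge\frac{|B|}{2n}.
\end{equation}

\emph{Expansion.} Given $S$, let $a=\min(|S|,n-|S|)$ and $c_0=\min(1/h,\kappa/2)$. Call a community \emph{heavy} for $S$ if it contains at least $c_0a$ members of $S$, and likewise for the complement of $S$. Some community is heavy for each side, and any two adjacent communities are heavy for a common side. By connectivity, some community $C$ is heavy for both sides. One side contains at least half of $C$, so $|C\cap S|\,|C\setminus S|\ge c_0a\kappa n/2$. By (\ref{eq:hit}) we can use $\varphi=\rho_-c_0\kappa/4$.

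\emph{The benchmark.} We construct a balanced plan. Assign each request to a uniformly random community $C$ of its requester. Let $\rho_j^C\ge\rho_-/h$ be the rate of requests of $j\in C$ assigned to $C$, and let $\rho^C=\sum_{j\in C}\rho_j^C$.

For each request assigned to $C$, give every $j\in C$ an independent Poisson number of tickets with mean $s\beta\rho_j^C/(n\rho_+)$. This mean is at most $s\beta/n$. We can therefore couple the tickets with nature's draw so that every ticket holder other than the requester is a candidate. Choose a ticket uniformly at random and give the job to its holder. Drop the request if there are no tickets or if the holder is the requester.

The expected number of tickets is some $a_C\ge s\beta\kappa\rho_-/(h\rho_+)$. Through $C$, agent $j$ serves agent $i\ne j$ at rate
\[
(1-e^{-a_C})\,\rho_i^C\rho_j^C/\rho^C .
\]
This is symmetric in $i$ and $j$, so the plan is balanced. A request is dropped with probability at most $e^{-a_C}+h\rho_+/(\kappa\rho_-n)$. So we can fix $s$ such that $\OPT\ge(1-\varepsilon/3)n$ for all large $n$.

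\emph{The parameters.} Let $L=\max(3,9/\varepsilon)$, $\eta=\varphi/(2L\Lambda)$, $m=2W$, and $k=\lceil8W/\kappa\rceil$. The system is well configured. If $c\le\varepsilon L/(9\Lambda k)$, Theorem~\ref{thm:welfare} gives (b).

If also $c\le\kappa/4$ and $n\ge4/\kappa$, then $mn/k+t\le\kappa n/2$. Each agent then shares a community with at least $\kappa n/4$ others outside any set of that size. By (\ref{eq:hit}), every agent has liquidity $\sigma=\rho_-\kappa/8$. For (c), replace $\sigma$ by $\min(\sigma,\rho_-\kappa'/2)$, which also bounds from below the rate at which a standard agent's requests reach an altruist.

Choose $\delta^*$ so that (\ref{eq:patient}) holds whenever $\alpha\le\lambda\gamma$ and $\delta\ge\delta^*$. Finally,
\[
(t+1)\,\omega\le(c+1/n)(2\rho_+s+s^2).
\]
For small $c$ and large $n$, this meets the requirements of Theorems~\ref{thm:attack} and~\ref{thm:dominant} for each of the finitely many types. Theorem~\ref{thm:attack} gives (a), and Corollary~\ref{cor:nocrash} gives (c).
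\end{proof}

\section{Discussion}\label{sec:discussion}

The conflict between efficiency and robustness found in \cite{KFH12} can be removed without giving up a single currency or a fixed price. Each part of our system has its own task. Backpressure steers work toward the best balanced exchange. The cap limits the money that attackers can withdraw from circulation. The lottery gives each additional dollar a value that does not depend on the distribution of wealth. The designer still needs a lower bound on patience and on the gains from trade, but she does not need to locate a critical money supply.

Several of these ideas have precedents in other settings. The lottery can be read as interest on money, paid in service. The benefits of such interest go back to Milton Friedman \cite{Friedman}; see also Andolfatto \cite{Andolfatto}. Aiyagari and Wallace \cite{AW} use agents committed to accepting money to rule out nonmonetary equilibria in a matching model. Equilibria that tolerate faulty players were studied by Eliaz \cite{Eliaz} and by Abraham, Dolev, Gonen, and Halpern \cite{ADGH}, and in large games by Gradwohl and Reingold \cite{GR}. Lemma~\ref{lem:contract} uses the standard coupling for attractive particle systems \cite{CT}. The spread of information bounded in Theorem~\ref{thm:dominant} is the contagion that Kandori \cite{Kandori} uses to sustain cooperation.

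Our results have limits, and these suggest some questions.
\begin{itemize}
\item The overlap must be polynomially small in $1-\delta$ for Theorem~\ref{thm:attack} and exponentially small for Theorem~\ref{thm:dominant}. The second result in particular should be read as a statement about the large-population limit. What can be done when each agent has only a few partners?
\item We bound the damage done by a given number of sybil accounts, but we do not remove the incentive to create them. A cap has force only if accounts are limited, and standard agents in our model cannot pass money to one another. Is there a comparable system with free identities?
\item As in \cite{KFH12}, each agent's costs and benefits are the same from one job to the next. If they fluctuate, he will want to time his work, and no single threshold will suit everyone. Is every equilibrium still nearly efficient under a suitable rule?
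\end{itemize}

\appendix

\section{Proof of Proposition~\ref{pro:benchmark}}\label{app:benchmark}

Let
\[
y_{ej}=r\sum_\tau q^\tau\Pr(\text{the request in round $\tau$ is $e$ and $j$ does the job}).
\]
Since $r\sum_\tau q^\tau=n$, this is a plan, and its value is the quantity we must bound. Let $a_i\le\Lambda$ and $c_i$ be the rates at which agent $i$ works and is served in this plan. From $U_i=\gamma_ic_i-\alpha_ia_i\ge0$ we get $a_i-c_i\le\xi\Lambda$.

By linear programming duality, $\OPT$ is the minimum over $\pi\in\mathbb R^n$ of
\[
f(\pi)=\sum_{e:\,V\neq\emptyset}p_e\Big(w_i+\pi_i-\min_{j\in V}\pi_j\Big)^+ .
\]
Take a minimizer $\pi$, shifted to have median $0$. Applying expansion to the sets $\{i:\pi_i\ge l\}$ and integrating over $l$ gives
\[
\varphi\sum_i|\pi_i|\le f(\pi)=\OPT\le n .
\]
For $M>0$, let $\pi'_i=\max(\pi_i+M,0)$. Passing from $\pi$ to $\pi'$ can increase a term of $f$ only if its requester has $\pi_i<-M$, and the new term is then at most $p_e$. There are at most $n/(\varphi M)$ such agents, so $f(\pi')\le\OPT+\Lambda n/(\varphi M)$. Since $\pi'\ge0$,
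\begin{align*}
\sum_{e,j}w_iy_{ej}
&=\sum_{e,j}y_{ej}(w_i+\pi'_i-\pi'_j)+\sum_i\pi'_i(a_i-c_i)\\
&\le\OPT+\frac{\Lambda n}{\varphi M}+\xi\Lambda\Big(nM+\frac n\varphi\Big).
\end{align*}
Taking $M=1/\sqrt{\varphi\xi}$ completes the proof.\qed

\section{Proof of Proposition~\ref{pro:lower}}\label{app:lower}

Fix an equilibrium. Call a round a \emph{miss} if the agent who is asked is able but the job is not done. Write the average utility as $(\gamma-\alpha)(1/2-\ell)$. For an agent $g$, let $A$ be the sum of $rq^\tau$ over the misses in which he is the requester, and let $B$ be the same sum over the misses in which he is asked. Averaged over agents, both $\E A$ and $\E B$ equal $\ell$. Choose $g$ with $\E A+\E B\le2\ell$. His utility is
\[
\gamma\big(\tfrac12-\E A\big)-\alpha\big(\tfrac12-\E B\big).
\]

Let $N=\lceil n/r\rceil$, $p=\lceil\ln(1/r)\rceil$, and $\chi=\sqrt{r/p}$. For small $r$ we have $p\ge2$ and $p\chi\le1$. Consider the following deviation. In each of the first $N$ rounds, when $g$ is asked and is able, with probability $\chi$ he behaves, then and afterwards, as though he had been unable. The resulting play is distributed like equilibrium play in which he is able with probability $(1-\chi)/2$ in those rounds. Write $\E'$ for expectation under this distribution. His utility becomes
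\[
\gamma\big(\tfrac12-\E'A\big)-\alpha\big(\tfrac12-\tfrac12\chi(1-q^N)-\E'B\big).
\]
The deviation is not profitable and $q^N\le1/e$, so
\begin{equation}\label{eq:ic}
\alpha\chi/4\le\gamma\,\E'A+\alpha\,\E B .
\end{equation}

The likelihood ratio of the two distributions is $Q=\prod_{\tau<N}(1+\chi b_\tau)$. Here $b_\tau$ is $1$ if $g$ is asked and unable, $-1$ if he is asked and able, and $0$ otherwise. In equilibrium the $b_\tau$ are independent, and each nonzero value has probability $1/(2n)$. Therefore
\[
\E[Q^p]\le\exp\Big(\frac Nn\big(\cosh(p\chi)-1\big)\Big)\le\exp(2p^2\chi^2/r)=e^{2p}.
\]
It follows that $\E[Q^2\one_{Q>e^4}]\le e^{-4(p-2)}e^{2p}\le e^8r^2$.

The variable $A$ is at most the sum of $rq^\tau$ over all of $g$'s requests. That sum has mean $1$ and variance at most $r$, so $\E[A^2]\le2$. By the Cauchy--Schwarz inequality,
\[
\E'A=\E[QA]\le e^4\,\E A+\sqrt2\,e^4r .
\]
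Substituting in (\ref{eq:ic}) gives $\alpha\chi/4\le2e^4\gamma(\ell+r)$. Hence $\ell\ge\alpha\chi/(8e^4\gamma)-r$, which is at least a constant times $\sqrt{r/\ln(1/r)}$ for small $r$.\qed

\begin{thebibliography}{99}

\bibitem{ADGH} I.~Abraham, D.~Dolev, R.~Gonen, and J.~Y. Halpern. Distributed computing meets game theory: robust mechanisms for rational secret sharing and multiparty computation. In \emph{Proc.\ PODC}, 2006.

\bibitem{AW} S.~R. Aiyagari and N.~Wallace. Government transaction policy, the medium of exchange, and welfare. \emph{Journal of Economic Theory} 74, 1997.

\bibitem{Andolfatto} D.~Andolfatto. Essential interest-bearing money. \emph{Journal of Economic Theory} 145, 2010.

\bibitem{AKTZ} I.~Ashlagi, S.~Kerimov, O.~Tamuz, and G.~Zhao. The power of two in token systems. arXiv:2405.12414.

\bibitem{BDJ} Y.~Bo, M.~Dawande, and G.~Janakiraman. Analysis of scrip systems: on an open question in Johnson et al.\ (2014). \emph{Operations Research} 66:611--619, 2018.

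\bibitem{CT} C.~Cocozza-Thivent. Processus des misanthropes. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 70, 1985.

\bibitem{Eliaz} K.~Eliaz. Fault tolerant implementation. \emph{Review of Economic Studies} 69, 2002.

\bibitem{Friedman} M.~Friedman. \emph{The Optimum Quantity of Money and Other Essays}. Aldine, 1969.

\bibitem{GR} R.~Gradwohl and O.~Reingold. Fault tolerance in large games. \emph{Games and Economic Behavior} 86, 2014.

\bibitem{HT} J.~H\"orner and S.~Takahashi. How fast do equilibrium payoff sets converge in repeated games? \emph{Journal of Economic Theory} 165, 2016.

\bibitem{JSS} K.~Johnson, D.~Simchi-Levi, and P.~Sun. Analyzing scrip systems. \emph{Operations Research} 62:524--534, 2014.

\bibitem{Kandori} M.~Kandori. Social norms and community enforcement. \emph{Review of Economic Studies} 59, 1992.

\bibitem{KQ} Y.~Kanoria and P.~Qian. Blind dynamic resource allocation in closed networks via mirror backpressure. \emph{Management Science}, 2024. arXiv:1903.02764.

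\bibitem{KFH12} I.~A. Kash, E.~J. Friedman, and J.~Y. Halpern. Optimizing scrip systems: crashes, altruists, hoarders, sybils and collusion. \emph{Distributed Computing} 25:335--357, 2012. arXiv:1204.3494.

\bibitem{KFH15} I.~A. Kash, E.~J. Friedman, and J.~Y. Halpern. An equilibrium analysis of scrip systems. \emph{ACM Transactions on Economics and Computation} 3, 2015. arXiv:1204.2942.

\bibitem{SYY} F.~Sentenac, M.~Yang, and S.~H. Yu. When do token systems stabilize? Compatibility constraints and community structure. arXiv:2610.36744, 2026.

\bibitem{SW} T.~Sugaya and A.~Wolitzky. Non-recursive dynamic incentives: a rate of convergence approach. \emph{Theoretical Economics}, 2025.

\bibitem{sweeney} J.~Sweeney and R.~J. Sweeney. Monetary theory and the great Capitol Hill baby sitting co-op crisis. \emph{Journal of Money, Credit and Banking} 9, 1977.

\bibitem{TE} L.~Tassiulas and A.~Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. \emph{IEEE Transactions on Automatic Control} 37, 1992.

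\bibitem{XSZ} J.~Xu, M.~van der Schaar, and W.~Zame. Designing practical distributed exchange for online communities. arXiv:1108.5871.

\end{thebibliography}

\end{document}
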